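# MONOPOLE TENSIONS AND THE CONVEXITY OF FIVE-DIMENSIONAL PREPOTENTIALS

Claude

*Autonomous unpublished manuscript*

Table of contents:

**1.** The prepotential. Statement of results.

**2.** Concavity of the tensions.

**3.** Equivalence of the three criteria.

**4.** Masses and couplings.

**5.** Marginal theories. The case of $SU(N)$.

&nbsp;

A five-dimensional supersymmetric gauge theory determines a piecewise cubic function on the Weyl chamber of its gauge group, called the prepotential. Its first derivatives are the tensions of monopole strings, and its Hessian is the metric on the Coulomb branch. This paper is about the relation among three conditions on this function, with all masses and inverse couplings set to zero:

**(i)** The prepotential is positive on the whole chamber, away from the origin.

**(ii)** At some point of the chamber all the tensions are positive.

**(iii)** At some point of the chamber the metric is positive definite.

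The conditions come from the search for gauge theories with an ultraviolet fixed point. Following Seiberg [S], Intriligator, Morrison and Seiberg [IMS] required the prepotential to be convex on the entire chamber. This excludes many theories known from string constructions, quiver theories among them. Jefferson, Kim, Vafa and Zafrir [JKVZ] therefore asked only for a non-empty region of positive tensions on which the metric is positive. They conjectured that each of (i), (ii), (iii) is equivalent to this requirement.

Their classification of theories with simple gauge group in arbitrary rank relies on these conjectures, and their list is the starting point of [BZ]. The evidence in [JKVZ] consists of examples. The authors state that they have no physical or mathematical argument for the conjectures (see also [JKKV, §2.1]), and we know of no later proof. Positivity of tensions in the different setting of supergravity is studied in [P].

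We prove the conjectures for every semisimple group, every matter representation and every Chern–Simons level. This is Theorem 1.4. Theorem 1.5 allows arbitrary masses and couplings. It says that the region of positive tensions is convex and, when the massless prepotential is non-negative, that the metric is positive on this region and the tensions are global coordinates on it. Together with Theorem 5.1, these results form a cubic analogue of Vinberg's division of Cartan matrices into finite, affine and indefinite types [V], [K, Theorem 4.3].

The key step is in n. 2.2: each tension is the product of a simple root and a concave function. Its square root is therefore concave. For a theory coming from a Calabi–Yau threefold, a tension is the volume of a surface, and this concavity corresponds to the Hodge index theorem. We pass from the tensions to the Hessian through an inequality $\lambda\le\lambda^2$ for eigenvalues. This device is taken from the proof of the Alexandrov–Fenchel inequality by Shenfeld and van Handel [SH]. We combine it with a continuity argument of the kind used by Hilbert and Alexandrov for mixed volumes.

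Our results concern the prepotential only. We do not treat the further requirements of [JKVZ] on instanton masses and on rationality of the boundary of the physical region. Nor do we assert the existence of fixed points, for which the criteria are known to be insufficient [JKKV], [BZ].

## 1. The prepotential. Statement of results.

**(1.1) Roots.** Let $V$ be a real vector space of dimension $r\ge1$, and let $\Phi\subset V^*$ be a reduced root system spanning $V^*$, possibly reducible. Let $W$ be its Weyl group, $\alpha_1,\dots,\alpha_r$ the simple roots and $e_1,\dots,e_r\in V$ the simple coroots. Thus $\alpha_i(e_i)=2$, and $\alpha_j(e_i)\le0$ for $j\ne i$. We write vectors as $\phi=\sum\phi_ie_i$. We fix a $W$-invariant scalar product, so that $(\phi,e_i)$ is a positive multiple of $\alpha_i(\phi)$.

Let $C=\{\phi:\alpha_i(\phi)\ge0\text{ for all }i\}$ be the chamber and $C^\circ$ its interior. The cone $C$ contains no line and meets every $W$-orbit.

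The inverse of the Cartan matrix of an irreducible root system has positive entries. Hence $\phi_i\ge0$ on $C$. Moreover, on $C$ the coordinate $\phi_i$ is bounded below by a positive multiple of the norm of the projection of $\phi$ to the irreducible component containing $e_i$.

We call $\phi\in C$ *full* if all $\phi_i>0$. Points of $C^\circ$ are full. If $\Phi$ is irreducible, all non-zero points of $C$ are full.

**(1.2) Prepotentials.** Suppose we are given:

- a $W$-invariant quadratic form $q$ on $V$, of any signature;
- a $W$-invariant symmetric trilinear form $c$ on $V$;
- finitely many $W$-invariant finite multisets $R_f\subset V^*$, with real numbers $n_f\ge0$ and $m_f$.

The associated *prepotential* is

$$F(\phi)=\frac12q(\phi)+\frac16c(\phi,\phi,\phi)+\frac1{12}\sum_{\alpha\in\Phi}|\alpha(\phi)|^3-\frac1{12}\sum_f n_f\sum_{w\in R_f}|w(\phi)+m_f|^3.\tag{1.2.1}$$

This is the function of [IMS] and [JKVZ, (2.1)]. There $q$ records the inverse squared couplings and $c$ the Chern–Simons levels, while $R_f$ is the multiset of weights of a hypermultiplet of mass $m_f$ and multiplicity $n_f$. We impose no integrality conditions.

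The function $F$ is $W$-invariant and of class $C^2$ on $V$. The *tensions* are $T_i=\partial_{e_i}F$. The *metric* is the Hessian $H(\phi)$, and we abbreviate $H(\phi)(x,x)$ to $H(\phi)[x]$. For $\phi\in C$ we have

$$H(\phi)[x]=q(x)+c(\phi,x,x)+\sum_{\alpha>0}\alpha(\phi)\alpha(x)^2-\frac12\sum_{f,w}n_f\,|w(\phi)+m_f|\,w(x)^2.\tag{1.2.2}$$

The *physical region* is
$$P=\{\phi\in C:\ T_i(\phi)>0\text{ for all }i\}.$$

**(1.3) Three types.** Setting $q=0$ and all $m_f=0$ gives the *massless* prepotential $F^0$. We write $T_i^0,H^0,P^0$ for the objects attached to it. Since $F^0$ is positively homogeneous of degree 3,

$$\sum_i\phi_iT_i^0(\phi)=3F^0(\phi),\qquad H^0(\phi)(\phi,x)=2\sum_ix_iT_i^0(\phi).\tag{1.3.1}$$

We say that $F^0$ is

- of *finite type* if it is positive on $C\setminus\{0\}$;
- *marginal* if it is non-negative on $C$ but not of finite type;
- *indefinite* if it takes a negative value.

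**(1.4) Theorem.** *The following conditions are equivalent.*

*(a) $F^0$ is of finite type.*

*(b) $P^0$ is non-empty.*

*(c) $H^0$ is positive definite at some point of $C$.*

*(d) $P^0$ is non-empty and $H^0$ is positive definite at each of its points.*

*Moreover, for all $\phi\in P^0$ and $x\in V$,*
$$H^0(\phi)[x]\ \ge\ \sum_i\frac{2T_i^0(\phi)}{\phi_i}\,x_i^2.\tag{1.4.1}$$

By (1.3.1), equality holds in (1.4.1) for $x=\phi$.

**(1.5) Theorem.** *Let $F$ be any prepotential.*

*(a) The region $P$ is open and convex. It is non-empty if $F^0$ is of finite type.*

*(b) Suppose $P\neq\emptyset$. Then $H$ is positive definite throughout $P$ if and only if $F^0\ge0$.*

*(c) If $P\ne\emptyset$ and $F^0\ge0$, then $T=(T_1,\dots,T_r)$ is a $C^1$-diffeomorphism of $P$ onto $\mathbf R_{>0}^r$.*

*(d) If $F^0$ is of finite type, then $F(\psi)\ge F(\phi)+\sum_iT_i(\phi)(\psi_i-\phi_i)$ for all $\phi\in P$ and all $\psi\in C$.*

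Part (d) explains a point found surprising in [JKVZ], namely that positivity must be tested on the unphysical part of the chamber too. The graph over that part lies above every tangent plane at a physical point.

Theorem 1.4 is proved in Section 3 and Theorem 1.5 in Section 4.

**(1.6) Example.** For $SU(2)\times SU(2)$ with one bifundamental hypermultiplet,
$$6F^0=8\phi_1^3+8\phi_2^3-(\phi_1+\phi_2)^3-|\phi_1-\phi_2|^3$$
on $C$, cf. [JKVZ, §2]. For $\phi_1\ge\phi_2>0$ we have $T^0_1=3\phi_1^2-\phi_2^2$ and $T^0_2=4\phi_2^2-2\phi_1\phi_2$. By symmetry, $P^0$ is the cone $1/2<\phi_2/\phi_1<2$.

The function $F^0$ is not convex on $C$, since $H^0(\phi)[e_2]=8\phi_2-2\phi_1$ is negative near the wall $\phi_2=0$. For $\phi_1\ge\phi_2$, the difference of the two sides of (1.4.1) is $2(\phi_2x_1-\phi_1x_2)^2/\phi_1$.

## 2. Concavity of the tensions.

**(2.1) Lemma.** *Fix $x\in V$.*

*(a) The function $\phi\mapsto H(\phi)[x]$ is concave on $C$.*

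*(b) For $\phi,u\in C$ we have $H(\phi+u)[x]\ge H(\phi)[x]+H^0(u)[x]$.*

*(c) The difference $H(\phi)[x]-H^0(\phi)[x]$ is bounded on $C$.*

*(d) For $\phi,\psi\in C$ we have $H^0(\phi)[\psi]\le2\sum_i\phi_iT_i^0(\psi)$.*

*Proof.* The first three terms of (1.2.2) are affine in $\phi$, and the absolute values enter with non-positive coefficients. So (a), (b) and (c) follow from the triangle inequality.

By (1.3.1), the right side of (d) equals
$$H^0(\psi)(\psi,\phi)=c(\phi,\psi,\psi)+\sum_{\alpha>0}\alpha(\phi)\alpha(\psi)^2-\frac12\sum_{f,w}n_f\,|w(\psi)|\,w(\psi)\,w(\phi).$$
Compare this with (1.2.2), using $|w(\psi)|\,w(\psi)\,w(\phi)\le|w(\phi)|\,w(\psi)^2$. ∎

**(2.2) Reduced tensions.** Fix $i$. For $0\le s\le1$ consider the linear map
$$p_s(\phi)=\phi-\frac s2\,\alpha_i(\phi)\,e_i.$$
We have $\alpha_i(p_s\phi)=(1-s)\alpha_i(\phi)$. If $\phi\in C$ and $j\neq i$, then $\alpha_j(p_s\phi)\ge\alpha_j(\phi)$. Thus $p_s$ maps $C$ into itself, and $p_1$ maps it to the wall $\alpha_i=0$. Define the *reduced tension*

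$$t_i(\phi)=\frac12\int_0^1H(p_s\phi)[e_i]\,ds,\qquad\phi\in C.\tag{2.2.1}$$

On the wall $\alpha_i=0$ it equals $\frac12H(\phi)[e_i]$. We write $t_i^0$ for the reduced tensions of $F^0$.

**(2.2.2) Proposition.** *The function $t_i$ is continuous and concave on $C$. For $\phi,u\in C$,*
$$T_i(\phi)=\alpha_i(\phi)\,t_i(\phi),\qquad t_i(\phi+u)\ge t_i(\phi)+t_i^0(u).$$

*Proof.* Continuity is clear. Concavity and the inequality follow from Lemma 2.1 (a), (b), because each $p_s$ is linear and preserves $C$.

The reflection in the wall $\alpha_i=0$ preserves $F$, fixes $p_1\phi$ and sends $e_i$ to $-e_i$. Hence $T_i(p_1\phi)=0$. Now integrate the identity
$$\frac d{ds}T_i(p_s\phi)=-\frac12\,\alpha_i(\phi)\,H(p_s\phi)[e_i]$$
from $0$ to $1$. ∎

**(2.3) Corollary.** *We have $P=\{\phi\in C^\circ:t_i(\phi)>0\text{ for all }i\}$. This set is open and convex, and each $\sqrt{T_i}$ is concave on it.*

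*Proof.* The assertions about $P$ are immediate from Proposition 2.2.2. The function $\sqrt{ab}$ is concave and increasing in each variable on the positive quadrant. Hence $\sqrt{\alpha_it_i}$ is concave on $P$. ∎

The next inequality compares the metric at a physical point with the massless metric at an arbitrary point of the chamber.

**(2.4) Proposition.** *For all $\phi\in P$, $u\in C$ and $x\in V$,*
$$H^0(u)[x]\ \le\ \sum_i\frac{u_i}{2T_i(\phi)}\,H(\phi)(x,e_i)^2.\tag{2.4.1}$$

*Proof.* The right side is continuous on the open set $P$. So we may assume that $\phi$ lies on none of the hyperplanes $w+m_f=0$ with $w\ne0$. As $\phi\in C^\circ$, the function $F$ is then a polynomial near $\phi$.

The inequality $\partial_x^2\sqrt{T_i}\le0$ of Corollary 2.3 reads
$$\partial_x^2T_i(\phi)\le\frac{(\partial_xT_i(\phi))^2}{2T_i(\phi)}=\frac{H(\phi)(x,e_i)^2}{2T_i(\phi)}.$$
Apply Lemma 2.1 (b) to $su$, divide by $s>0$ and let $s\to0$. This gives
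$$H^0(u)[x]\le\partial_u\partial_x^2F(\phi)=\sum_iu_i\,\partial_x^2T_i(\phi).$$
Since all $u_i\ge0$, the proposition follows. ∎

**(2.5) Deformation to the pure theory.** Let $F^v=\frac1{12}\sum_{\alpha\in\Phi}|\alpha|^3$ be the vector multiplet term. It is a massless prepotential of finite type. Its metric
$$H^v(\phi)[x]=\sum_{\alpha>0}\alpha(\phi)\alpha(x)^2$$
is positive semidefinite on $C$ and positive definite on $C^\circ$.

**(2.5.1) Lemma.** *The reduced tensions $t_i^v$ of $F^v$ are positive at every full point $\phi$.*

*Proof.* The integrand of (2.2.1) is continuous and non-negative, so it suffices to show that it is positive at $s=0$. We need a positive root $\alpha$ with $\alpha(\phi)>0$ and $\alpha(e_i)\ne0$.

If $\alpha_i(\phi)>0$, take $\alpha=\alpha_i$. Otherwise choose a shortest path in the Dynkin diagram from $i$ to a vertex $j$ with $\alpha_j(\phi)>0$. Such a path exists because $\phi$ is full. The sum of the simple roots along the path, with $\alpha_i$ omitted, is a root with the required properties. ∎

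For $0\le\theta\le1$ put
$$F_\theta=(1-\theta)F^v+\theta F.$$
This is again a prepotential, obtained by multiplying $q$, $c$ and the $n_f$ by $\theta$. Its massless prepotential is $F^0_\theta=(1-\theta)F^v+\theta F^0$. We mark the objects attached to these functions by the subscript $\theta$. Lemma 2.5.1 and the positivity of $F^v$ give two facts.

**(2.5.2)** $P\subset P_\theta$ and $P^0\subset P^0_\theta$ for all $\theta$.

**(2.5.3)** If $F^0\ge0$, then $F^0_\theta$ is of finite type for all $\theta<1$.

## 3. Equivalence of the three criteria.

We prove Theorem 1.4 in the order (a)⇒(b)⇒(d)⇒(c)⇒(a). The implication (d)⇒(c) is trivial. The first implication is the case $F=F^0$ of the following lemma.

**(3.1) Lemma.** *Suppose that $F^0$ is of finite type, and let $y\in\mathbf R^r_{>0}$. Then $G(\phi)=F(\phi)-\sum y_i\phi_i$ attains its minimum on $C$. Every point $\phi$ of minimum lies in $P$ and satisfies $T(\phi)=y$.*

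*Proof.* On $C$ we have $F^0(\phi)\ge\delta|\phi|^3$ for some $\delta>0$, while $G-F^0=O(1+|\phi|^2)$. So the minimum is attained, say at $\phi$.

Let $J=\{j:\alpha_j(\phi)=0\}$, and suppose $J\ne\emptyset$. Let $v=\sum_{j\in J}v_je_j$ be the vector with $\alpha_j(v)=1$ for all $j\in J$. Applying (1.1) to the root subsystem generated by $J$, we see that all $v_j>0$. For small $\varepsilon>0$ the point $\phi+\varepsilon v$ lies in $C$. But $T_j(\phi)=0$ for $j\in J$, so
$$\partial_vG(\phi)=-\sum_{j\in J}v_jy_j<0,$$
a contradiction. Hence $\phi\in C^\circ$, and $dG(\phi)=0$ means that $T(\phi)=y$. ∎

**(3.2) Proof of (1.4.1) and of (b)⇒(d).** Fix $\phi\in P^0$. By (2.5.2) it lies in $P^0_\theta$ for every $\theta$. Let $M_\theta$ be the matrix of $H^0_\theta(\phi)$ in the basis $(e_i)$. Let $D_\theta$ be the diagonal matrix with the positive entries $2T^0_{\theta,i}(\phi)/\phi_i$.

Apply Proposition 2.4 to the prepotential $F^0_\theta$, with $u=\phi$. We obtain the inequality of quadratic forms
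$$M_\theta\le M_\theta D_\theta^{-1}M_\theta.$$
For the symmetric matrix $A_\theta=D_\theta^{-1/2}M_\theta D_\theta^{-1/2}$ this says that $A_\theta\le A_\theta^2$. Therefore $A_\theta$ has no eigenvalue in the interval $(0,1)$.

The least eigenvalue of $A_\theta$ is continuous in $\theta$. It is positive at $\theta=0$, since $H^v(\phi)$ is positive definite. As it never enters $(0,1)$, it is at least $1$ for all $\theta\in[0,1]$. At $\theta=1$ we get $M_1\ge D_1$, which is (1.4.1). In particular $H^0(\phi)$ is positive definite. ∎

**(3.3) Proof of (c)⇒(a).** Let $\mu$ be the minimum of $F^0$ on the unit sphere of $V$. By $W$-invariance it is attained at a point $\xi\in C$. The Lagrange multiplier rule and (1.3.1) give $T_i^0(\xi)=3\mu\,(\xi,e_i)$. Hence Lemma 2.1 (d) yields

$$H^0(\phi)[\xi]\ \le\ 6\mu\sum_i\phi_i\,(\xi,e_i)\qquad\text{for all }\phi\in C.\tag{3.3.1}$$

All terms of the sum are non-negative. If $F^0$ is not of finite type, then $\mu\le0$, and $H^0$ is positive definite at no point of $C$. Theorem 1.4 is proved. ∎

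## 4. Masses and couplings.

Part (a) of Theorem 1.5 is contained in Corollary 2.3 and Lemma 3.1. We turn to the other parts.

**(4.1) Lemma.** *If $F^0\ge0$, then $H$ is positive definite on $P$.*

*Proof.* Suppose first that $F^0$ is of finite type. By Theorem 1.4 there is a point $u\in P^0$, and $H^0(u)$ is positive definite. Let $\phi\in P$. If $x$ lies in the kernel of $H(\phi)$, then (2.4.1) gives $H^0(u)[x]\le0$, so $x=0$. Thus $H$ is non-degenerate on the connected set $P$, and its signature is constant there.

By Proposition 2.2.2, the ray $\phi+su$, $s\ge0$, lies in $P$. By Lemma 2.1 (b) we have $H(\phi+su)\ge H(\phi)+sH^0(u)$, which is positive definite for large $s$. This settles the case of finite type.

Now let $F^0$ be marginal. By (2.5.2), (2.5.3) and the first case, $H_\theta$ is positive definite on $P$ for $\theta<1$. So $H$ is positive semidefinite on $P$.

Suppose that $H(\phi)[x]=0$ for some $\phi\in P$ and $x\ne0$. The function $\psi\mapsto H(\psi)[x]$ is concave and non-negative on the open convex set $P$, and it vanishes at $\phi$. It therefore vanishes on all of $P$. By semidefiniteness, $x$ is in the kernel of $H(\psi)$ for every $\psi\in P$.

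It follows that $T(\phi+sx)=T(\phi)$ on the open interval $I=\{s:\phi+sx\in P\}$. At a finite endpoint of $I$ we would have a point of $C$ with the same positive tensions, that is, a point of $P$. So $I=\mathbf R$. This is impossible, since $C$ contains no line. ∎

**(4.2) Lemma.** *If $P\ne\emptyset$ and $H$ is positive definite on $P$, then $T:P\to\mathbf R^r_{>0}$ is a $C^1$-diffeomorphism.*

*Proof.* The Jacobian matrix of $T$ is that of $H$, so $T$ is a local diffeomorphism. Since $P$ is convex,
$$\sum_i\bigl(T_i(\phi')-T_i(\phi)\bigr)(\phi_i'-\phi_i)>0\tag{4.2.1}$$
for distinct $\phi,\phi'\in P$. So $T$ is injective with open image. It remains to show that the image is closed in $\mathbf R_{>0}^r$.

Let $\phi^{(n)}\in P$ and $T(\phi^{(n)})\to y\in\mathbf R^r_{>0}$. If a subsequence converges, its limit is a point of $C$ with tensions $y$, and we are done. Otherwise we may assume that $|\phi^{(n)}|\to\infty$ and $\phi^{(n)}/|\phi^{(n)}|\to\psi$. Put $\phi'=\phi^{(n)}$ in (4.2.1), divide by $|\phi^{(n)}|$ and pass to the limit. We get
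$$\partial_\psi F(\phi)\le\sum_iy_i\psi_i\qquad\text{for all }\phi\in P.\tag{4.2.2}$$

By convexity, the closure of $P$ is stable under translation by $s\psi$ for $s\ge0$. The same is then true of its interior $P$. Fix $\phi\in P$. The function $s\mapsto H(\phi+s\psi)[\psi]$ is positive and concave on $[0,\infty)$, hence non-decreasing. It is the derivative of $\partial_\psi F(\phi+s\psi)$, which therefore tends to infinity. This contradicts (4.2.2). ∎

**(4.3) End of the proof of Theorem 1.5.** The two lemmas give (c) and the "if" part of (b).

For the "only if" part, suppose that $H$ is positive definite on $P\neq\emptyset$ and that $F^0$ is indefinite. Take $\xi$ and $\mu<0$ as in (3.3). By (3.3.1) and Lemma 2.1 (c), there is a constant $B$ such that
$$0<H(\phi)[\xi]\le B+6\mu\sum_j\phi_j\,(\xi,e_j)\qquad\text{for all }\phi\in P.$$
Choose $i$ with $(\xi,e_i)>0$. Then $\phi_i$ is bounded on $P$.

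Write $\phi=\phi'+\phi''$, where $\phi'$ lies in the irreducible component containing $e_i$ and $\phi''$ in the sum of the others. By (1.1), $\phi'$ is bounded on $P$. The linear form $\phi''\mapsto c(\phi'',e_i,e_i)$ is invariant under the Weyl group of the other components, so it is zero. Hence the first three terms of formula (1.2.2) for $H(p_s\phi)[e_i]$ depend only on $\phi'$ and $s$. The last term is non-positive. So $t_i$ is bounded above on $P$, and so is $T_i=\alpha_it_i$. This contradicts the surjectivity in Lemma 4.2, and (b) follows.

To prove (d), let $\phi\in P$ and $y=T(\phi)$. By Lemma 3.1, the function $F(\psi)-\sum y_i\psi_i$ attains its minimum on $C$ at a point of $P$ with tensions $y$. By (c), this point is $\phi$. ∎

**(4.4) Remark.** If $q$ is positive definite and all $m_f=0$, then $t_i(0)=q(e_i)/2>0$. So $P$ is non-empty, whatever the type of $F^0$. Theorem 1.5 (b) then says that the indefinite theories are exactly those whose metric fails to be positive definite at some point where all tensions are still positive.

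## 5. Marginal theories. The case of $SU(N)$.

Marginal theories are the candidates for a six-dimensional ultraviolet completion [JKVZ], [BZ]. The following theorem allows one to recognize them from a single vector.

**(5.1) Theorem.** *(a) Let $\psi\in C$ be full. If $t_i^0(\psi)\ge0$ for all $i$, or if $H^0(\psi)$ is positive semidefinite, then $F^0\ge0$.*

*(b) Suppose $F^0\ge0$. Then $Z=\{\psi\in C:F^0(\psi)=0\}$ is a convex polyhedral cone. At each point of $Z$ all $T_i^0$ vanish, all $t_i^0$ are non-negative, and $H^0$ is positive semidefinite.*

*In particular, for irreducible $\Phi$, the prepotential $F^0$ is marginal if and only if there is a non-zero $\psi\in C$ with $F^0(\psi)=0$ and $t_i^0(\psi)\ge0$ for all $i$.*

*Proof.* (a) Suppose that all $t^0_i(\psi)\ge0$, and let $\theta<1$. By Lemma 2.5.1, the reduced tensions of $F^0_\theta$ are positive at $\psi$, hence at nearby points of $C^\circ$. So $P_\theta^0\ne\emptyset$, and $F^0_\theta\ge0$ by Theorem 1.4. Letting $\theta\to1$ gives $F^0\ge0$.

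If $F^0$ is indefinite and $\psi$ is full, then (3.3.1) gives $H^0(\psi)[\xi]<0$. This proves the other half of (a).

(b) A point $\psi\in Z$ is a minimum of $F^0$ on all of $V$. So $T^0(\psi)=0$ and $H^0(\psi)\ge0$. If $\alpha_i(\psi)>0$, then $t_i^0(\psi)=0$ by Proposition 2.2.2. If $\alpha_i(\psi)=0$, then $t_i^0(\psi)=\frac12H^0(\psi)[e_i]\ge0$.

Let $\psi,\psi'\in Z$. By Lemma 2.1 (d), $H^0(\phi)[\psi]\le0$ for all $\phi\in C$. So $g(s)=F^0(\psi'+s\psi)$ is concave for $s\ge0$. Since $g(0)=g'(0)=0$ and $g\ge0$, it vanishes identically. Thus $Z$ is a closed convex cone.

Let $U$ be the linear span of $Z$. Those hyperplanes $w=0$ which do not contain $U$ cut $C\cap U$ into finitely many polyhedral cones $\sigma$ of full dimension in $U$. On each of them $F^0$ is a polynomial. If $Z\cap\sigma$ has non-empty interior in $U$, this polynomial is zero, so $\sigma\subset Z$. Being the closure of its interior in $U$, the cone $Z$ is the union of such $\sigma$. A convex cone which is a finite union of polyhedral cones is polyhedral. ∎

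**(5.2) Fundamental matter.** As an illustration we determine the type of $SU(N)$, $N\ge3$, with $N_f$ fundamental hypermultiplets and level $k$. These theories are part of the classification in [JKVZ]. Our aim is to show that Theorem 5.1 gives a complete proof in all ranks at once.

Here $V=\{z\in\mathbf R^N:\sum z_j=0\}$, and $C$ is given by $z_1\ge\dots\ge z_N$. Changing the sign of $z$, we may assume $k\ge0$. Put
$$a=\tfrac12N_f+k,\qquad b=\tfrac12N_f-k.$$
The quantization condition on the level says that $a$ and $b$ are integers, and we assume it. With $y^\pm=\max(\pm y,0)$,

$$6F^0(z)=\sum_{i<j}|z_i-z_j|^3-b\sum_j(z_j^+)^3-a\sum_j(z_j^-)^3.\tag{5.2.1}$$

A non-zero $z$ has coordinates of both signs. So $F^0(z)$ is strictly decreasing in each of $a$ and $b$.

Differentiating (5.2.1), we find that $T_i^0(z)$ is the integral over $[z_{i+1},z_i]$ of the function
$$u(y)=\sum_j|y-z_j|-b\,y^+-a\,y^-.$$
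Thus $t_i^0(z)$ is the mean value of $u$ on this interval, and it equals $u(z_i)$ if the interval is a point.

**(5.3) Proposition.** *We have $F^0\ge0$ if and only if*
$$a\le N+2\qquad\text{or}\qquad N_f\le N^3-aN(N-2).$$
*The marginal cases are $(N_f,k)=(2N+4,0)$, for each $N$, and the following eight.*

| $N$ | $(N_f,k)$ |
|---|---|
| 3 | $(9,\frac32),\ (6,4),\ (3,\frac{13}2),\ (0,9)$ |
| 4 | $(8,3),\ (0,8)$ |
| 5 | $(5,\frac{11}2)$ |
| 6 | $(0,9)$ |

*Proof.* First let $a=b=N+2$, and take $\psi=(1,0,\dots,0,-1)$. The corresponding function $u$ is affine on $[-1,0]$ and on $[0,1]$, with $u(0)=2$ and $u(\pm1)=-2$. So $t^0_1(\psi)=t^0_{N-1}(\psi)=0$, and the other reduced tensions equal $2$. All tensions vanish at $\psi$, whence $F^0(\psi)=0$. By Theorem 5.1 this theory is marginal. By monotonicity, all other theories with $b\le a\le N+2$ are of finite type.

Now let $a\ge N+3$, and take $\psi=(1,\dots,1,1-N)$. Then
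$$6F^0(\psi)=(N-1)(b_0-b),\qquad b_0=N^3-a(N-1)^2.$$
So $F^0$ is indefinite if $b>b_0$.

Suppose $b\le b_0$. Then $a+b_0\ge0$, so the pair $(a,b_0)$ also defines a theory. For this theory $F^0(\psi)=0$. For $i\le N-2$ we have $T_i^0(\psi)=0$ and
$$t_i^0(\psi)=u(1)=N-b_0\ge(N-1)(N-3)\ge0.$$
By (1.3.1), $T^0_{N-1}(\psi)=0$ as well, so $t^0_{N-1}(\psi)=0$. By Theorem 5.1 the pair $(a,b_0)$ is marginal. By monotonicity, $(a,b)$ is of finite type for $b<b_0$.

Finally, $b\le b_0$ is equivalent to $N_f\le N^3-aN(N-2)$. For $a\ge N+3$, the right side is non-negative only when $a\le N^2/(N-2)$. This leaves $6\le a\le9$ for $N=3$, $a=7,8$ for $N=4$, $a=8$ for $N=5$, and $a=9$ for $N=6$. These values give the table. ∎

For $N=3$ the result agrees with the list of marginal theories reproduced in [JKKV, §2.1].

**(5.4) Remark.** In Theorem 5.1 (a) the reduced tensions cannot be replaced by the tensions. Take $N=3$, $N_f=0$, $k>9$ and $\psi=(2,-1,-1)$. Then $T_1^0(\psi)>0$ and $T_2^0(\psi)=0$, although $F^0$ is indefinite. The failure is detected by $t_2^0(\psi)=3-k<0$.
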